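# PARITY SHEAVES AND THE $p$-CANONICAL BASIS OF THE QUANTUM MODIFIED ALGEBRA OF $\widehat{\mathfrak{gl}}_n$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notations.

**1.1.** Following [BLM], Lusztig [L1] and Ginzburg–Vasserot [GV] constructed a homomorphism $\Phi_D$ from the modified algebra $\dot{\mathbf U}$ of affine type $A$ to the convolution algebra $\mathbf S_D$ of periodic flags. Schiffmann and Vasserot [SV] showed that it takes each canonical basis element to an intersection cohomology class or to zero. They deduced Lusztig's conjecture on the transfer map $\mathbf S_{D+n}\to\mathbf S_D$, which concerns aperiodic matrices. Another proof is in [McG]. Du and Fu [DF] lifted the whole basis of $\mathbf S_D$ to the quantum loop algebra of $\mathfrak{gl}_n$, but their basis is not positive (see [LW], and [FS] for a weak positivity).

These results are about sheaves with coefficients of characteristic zero. In characteristic $p$ one has instead the $p$-canonical bases, given by parity sheaves and by the indecomposable 1-morphisms of the Kac–Moody 2-category. Webster [W2] proved their compatibility in finite type. We prove the following, for all $n\ge2$ and all $D$.

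- The theorem of [SV] holds for the $p$-canonical bases over every field (Theorem 4.2).
- The transfer map is computed on the whole basis, periodic matrices included, over every field. It is the branching rule for tilting modules from $GL_r$ to $GL_{r-1}\times GL_1$ (Theorem 4.3). Lusztig's conjecture is the case of the trivial module. We know of no earlier formula for the whole basis, even for $p=0$.
- For every prime $p$, the $p$-canonical basis extends to a basis of the modified quantum loop algebra of $\mathfrak{gl}_n$ which has positive structure constants and lifts all the parity sheaves (Theorem 5.3).

**1.2.** Deducing compatibility from the fullness of a 2-functor is Webster's method. His induction starts at a highest weight, which is not available here, so we use the cyclic quiver instead. Affine 2-functors in the language of Soergel bimodules appear in [MT] and [EL].

For $p=0$, Proposition 3.1 is essentially a conjecture of Hubery, proved by Ma [Ma], one of whose proofs also uses the Fourier transform. Theorem 3.2 is a dual form of Steinberg's tensor product theorem (compare [LT] for Fock spaces). Its second step adapts the head and socle argument of [KKKO]. Lemma 5.2 is modelled on Deligne's category, and uses negligible exterior powers as in [BEEO].

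**1.3.** Fix $n\ge2$ and a field $\Bbbk$ of characteristic $p\ge0$. Put $\mathbf A=\mathbb Z[v,v^{-1}]$ and $\mathbf K=\mathbb Q(v)$. Scalars are extended to $\mathbf A$ or $\mathbf K$ without mention. A linear combination is *positive* if its coefficients are in $\mathbb N[v,v^{-1}]$. Varieties are complex, and complexes are equivariant with coefficients in $\Bbbk$. The class of a complex is the function $\sum_i v^{-i}\dim\mathcal H^i$ on the set of orbits. The vector $(1,\dots,1)\in\mathbb Z^n$ is written $\delta$ when it is a dimension vector and $\mathbf 1$ when it is a weight.

Let $\Lambda$ be the Hopf algebra of symmetric functions, with coproduct $\Delta f=\sum f_{(1)}\otimes f_{(2)}$. Let $\mathbf R_r$ be the character ring of $GL_r$. Let $t_\nu\in\mathbf R_r$ be the character of the indecomposable tilting module of highest weight $\nu$ over $\Bbbk$. We use the following facts from [Do].

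- Tensor products and Levi restrictions of tilting modules are tilting.
- For each partition $\nu$ there is $t_\nu\in\Lambda$ which specializes to $t_\nu\in\mathbf R_r$ if $\ell(\nu)\le r$, and to $0$ otherwise.
- The multiplicity of $t_\nu$ in $e_\kappa$ is that of the Young module $Y^{\nu'}$ in the permutation module $M^\kappa$.

We also use a standard remark.

(1.1) *A full additive functor between Krull–Schmidt categories takes an indecomposable object to an indecomposable object or to zero. Two indecomposable objects with isomorphic non-zero images are isomorphic. It suffices that the functor be full modulo an ideal which is nilpotent on each object.*

## 2. Reminder on flag varieties and on the cyclic quiver.

**2.1.** For $\lambda\in\mathbb N^n$ of sum $D$, let $Y_\lambda$ be the space of chains of lattices $L=(L_i)_{i\in\mathbb Z}$ in $\mathbb C((z))^D$ with $L_{i+n}=z^{-1}L_i$ and $\dim L_i/L_{i-1}=\lambda_i$. Let $P_\lambda$ be the stabilizer of a base point, and put $H_\lambda=H^\bullet_{P_\lambda}(pt)$.

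The orbits of pairs $(L,L')$ are labelled by the set $\mathfrak S_D$ of $\mathbb Z\times\mathbb Z$ matrices $A$ over $\mathbb N$ such that $a_{i+n,j+n}=a_{ij}$ and the first $n$ rows have total sum $D$. The row sums $\operatorname{ro}A$ give the type of $L$. The matrix $A$ is *aperiodic* if each diagonal other than the main one contains a zero. It is *reduced* if every diagonal contains a zero. Let $J_m$ be the matrix with entries $1$ at the places $(i,i+m)$ and $0$ elsewhere. For $\nu\in\mathbb Z^r$ put $J_\nu=\sum_kJ_{\nu_k}$. For a partition, the sum is over the non-zero parts.

Let $\mathcal S_D$ be the 2-category whose 1-morphisms $\mu\to\lambda$ are the $P_\lambda$-equivariant parity complexes on $Y_\mu$, composed by convolution [JMW, 4.6, 4.8]. Its Grothendieck ring is the affine $q$-Schur algebra $\mathbf S_D$. Each $A$ gives a self-dual indecomposable object $\mathcal E_A$. The classes $\mathbf b_A$ of these objects form a basis $\dot{\mathbf B}^p_D$, which for $p=0$ is the basis of [SV]. Transposition of matrices induces an anti-automorphism of $\mathbf S_D$ preserving $\dot{\mathbf B}^0_D$.

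Let $\dot{\mathbf U}$ be the modified algebra at level zero, with generators $e_i,f_i$ and idempotents $1_\lambda$, $\lambda\in\mathbb Z^n$. The homomorphism $\Phi_D$ takes $1_\lambda e_i$ to the class of $\Bbbk[\lambda_i-1]$ on the set of pairs such that $L'_i$ is a hyperplane of $L_i$ and $L'_j=L_j$ for $j\not\equiv i$. It takes $f_i1_\lambda$ to the transposed class. It kills $1_\lambda$ unless $\lambda\in\mathbb N^n$ has sum $D$. Put $\Phi=\bigoplus_D\Phi_D$, and let $x\mapsto x\{k\}$ be the translation of weights by $k\mathbf 1$. We need two results of Lusztig ([L1, 8.2] and [L2]; see also [McG]).

(2.1) *The image of $\Phi_D$ is spanned by the elements of $\dot{\mathbf B}^0_D$ with aperiodic label.*

(2.2) *If $x\ne0$, then $\Phi(x\{k\})\ne0$ for all large $k$.*

The bases attached to two fields are unitriangular with respect to each other. So, if a subspace is spanned by a part of each of them, the two parts have the same labels.

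**2.2.** Let $\mathcal N_\alpha$ be the variety of nilpotent representations of dimension $\alpha\in\mathbb N^n$ of the cyclic quiver $i\to i+1$, with its group $G_\alpha$. Its orbits are labelled by strictly upper triangular periodic matrices $B$: the module $M_B$ has $b_{ij}$ summands of top $i$ and length $j-i$. Let $*$ and $\operatorname{Res}$ be Lusztig's induction and restriction [L4, 9.2], the first factor being the quotient. Let $\Theta_a$ be the skyscraper at $0\in\mathcal N_a$, and put $\Theta_{\mathbf a}=\Theta_{a_1}*\dots*\Theta_{a_m}$.

The complex $\Theta_{\mathbf a}$ is a direct image from the variety of flags with semisimple layers. The fibers are paved by affine spaces [Sa], so $\Theta_{\mathbf a}$ is a parity complex. If $\mathbf a$ lists the radical layers of $M_B$, this variety resolves the closure of the orbit of $M_B$. Hence each $B$ gives a self-dual indecomposable parity complex $\mathcal P_B$, and it is a summand of some $\Theta_{\mathbf a}$. The filtration of $\operatorname{Res}\Theta_{\mathbf a}$ in [L4, 9.2.11] splits by parity. So parity complexes are stable under $*$ and $\operatorname{Res}$. By the Künneth formula, the indecomposable ones on a product are the shifts of the $\mathcal P_B\boxtimes\mathcal P_{B'}$.

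The Grothendieck ring is the Hall algebra $\mathbf H$, with Green's coproduct $\operatorname{res}$. It has the basis $\mathbf c_B=[\mathcal P_B]$, and it is generated by the elements $\theta_a=[\Theta_a]$. Up to powers of $v$, the map $\operatorname{res}$ is multiplicative and $\operatorname{res}\theta_a=\sum_b\theta_{a-b}\otimes\theta_b$. The exponents come from the Euler form, and they vanish when the second factor has degree in $\mathbb N\delta$.

Let $\mathbf U^+$ be the subalgebra generated by the classes $\theta_i$ of the simple modules. For $p=0$ it is spanned by the $\mathbf c_B$ with $B$ aperiodic [L3]. By [S] and [H],
$$\mathbf H=\mathbf U^+\otimes\mathbf K[z_1,z_2,\dots],\tag{2.3}$$
where $z_m$ is central and primitive, of degree $m\delta$.

**2.3.** Fix $L\in Y_\lambda$, and let $Q$ be the variety of flags $L'\subset L$ with $\dim L_i/L'_i=\alpha_i$. The quotient $L/L'$ is a nilpotent representation. This gives a map $\varphi:[Q/P_\lambda]\to[\mathcal N_\alpha/G_\alpha]$. Put
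$$\zeta_\lambda\mathcal F=\varphi^*\mathcal F\Big[\sum_i\alpha_i(\lambda_i-\alpha_i)\Big],$$
and $\zeta_\lambda=0$ if $\lambda\notin\mathbb N^n$.

**Proposition.** *(a) The functors $\zeta_\lambda$ preserve parity and take $*$ to convolution.*

*(b) For parity complexes $\mathcal F,\mathcal G$, the map $\operatorname{Hom}^\bullet(\mathcal F,\mathcal G)\otimes H_\lambda\to\operatorname{Hom}^\bullet(\zeta_\lambda\mathcal F,\zeta_\lambda\mathcal G)$ is onto.*

*(c) Put $A=B+\operatorname{diag}(\lambda-\operatorname{ro}B)$. Then $\zeta_\lambda\mathcal P_B=\mathcal E_A$ if $A$ has non-negative entries, and $\zeta_\lambda\mathcal P_B=0$ otherwise.*

*Proof:* The flag $L$ is a projective representation with top $W=\bigoplus L_i/L_{i-1}$. After lifting $W$ to $L$, a morphism from $L$ to a nilpotent representation $V$ is the same as a graded linear map $W\to V$. So the $G_\alpha$-torsor over $Q$ formed by the surjections $L\to V$ is open in $\mathcal N_\alpha\times\operatorname{Hom}(W,V)$, and $\varphi$ is smooth. Therefore $\varphi^*$ commutes with the $*$- and $!$-restrictions to orbits, and it preserves parity. The flags between $L'$ and $L$ are the subrepresentations of $L/L'$, so base change gives (a).

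The preimage of the orbit $B$ is the orbit $A$, or is empty if $A$ has a negative entry. By [JMW, 2.6], both Hom spaces in (b) are filtered by the orbits, with subquotients $\operatorname{Hom}^\bullet(i^*-,i^!-)$. These restrictions are sums of shifted constant sheaves. So the map on each non-zero subquotient is a sum of shifted copies of
$$H^\bullet_{\operatorname{Aut}M_B}(pt)\otimes H_\lambda\to H^\bullet_{\operatorname{Stab}(L,L')}(pt).$$
The reductive quotient of the stabilizer is $\prod GL(a_{ij})$, over $1\le i\le n$ and $j\ge i$. The Chern classes of the factors with $j>i$ come from $\operatorname{Aut}M_B$. Those of $GL(a_{ii})$ are then obtained from the Chern classes of $W_i$ by Whitney's formula. This proves (b).

By (b), the algebra $\operatorname{End}^\bullet(\zeta_\lambda\mathcal P_B)$ is a quotient of a graded local algebra. If $A\ge0$, the complex is thus indecomposable, and it is identified by its support and its restriction to the open orbit. Otherwise it vanishes, because the top of a module can only grow under degeneration. $\square$

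## 3. The $p$-canonical basis of the Hall algebra.

**3.1.** We first treat the matrices $J_\nu$.

**Proposition.** *There is a bialgebra homomorphism $\omega:\mathbf H\to\Lambda$ with $\omega(\theta_{m\delta})=e_m$ and $\omega(\theta_a)=0$ for $a\notin\mathbb N\delta$. We have $\omega(\mathbf c_{J_\nu})=t_\nu$ for each partition $\nu$, and $\omega(\mathbf c_B)=0$ for all other $B$.*

*Proof:* Put $\omega=0$ in the degrees outside $\mathbb N\delta$, and fix the degree $k\delta$. Let $E$ be the space of representations of the opposite quiver, and put $d=\dim E$. The Fourier–Sato transform is an equivalence on conic complexes. It takes $\Theta_{\mathbf a}$ to the direct image of $\Bbbk[\dim E_{\mathbf a}]$ from the smooth variety $E_{\mathbf a}$ of pairs formed by $y\in E$ and a $y$-stable flag of type $\mathbf a$ (see [MM, §2]).

Let $X\subset E$ be the open set where the product of the arrows around the cycle has $k$ distinct non-zero eigenvalues. Ordering the eigenvalues gives a connected $S_k$-covering $\tilde X\to X$. A point of $X$ is a sum of $k$ non-isomorphic simple modules of dimension $\delta$. So $E_{\mathbf a}|_X$ is empty unless $\mathbf a=\kappa\delta$ for a composition $\kappa$, and then it is $\tilde X/S_\kappa$.

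Let $W$ be the Fourier transform followed by restriction to $X$ and the shift $[-d]$. Then $W(\Theta_{\kappa\delta})$ is the local system $M^\kappa$ in degree zero, and $W$ kills the other $\Theta_{\mathbf a}$. The map
$$\operatorname{Hom}(\Theta_{\kappa\delta},\Theta_{\eta\delta})\to\operatorname{Hom}_{S_k}(M^\kappa,M^\eta)$$
is the restriction, in equivariant Borel–Moore homology of degree $2d$, from $E_{\kappa\delta}\times_EE_{\eta\delta}$ to its part over $X$. This part is smooth of pure dimension $d$. The fundamental classes of its components extend to their closures, so the map is onto.

By (1.1), each Young module $Y^{\nu'}$ is the image of exactly one $\mathcal P_{B(\nu)}$, and $W$ kills the other $\mathcal P_B$. There is no shift: if $\mathcal P_B[m]$ is a summand of $\Theta_{\kappa\delta}$, then so is $\mathcal P_B[-m]$, while $W(\Theta_{\kappa\delta})$ is in degree zero. Define $\omega$ by applying $W$ and sending $Y^{\nu'}$ to $t_\nu$. Then $\omega([\Theta_{\mathbf a}])=\prod_j\omega(\theta_{a_j})$. So $\omega$ is multiplicative, and compatibility with the coproducts is clear on the $\theta_a$.

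It remains to find $B(\nu)$. The rotation of the quiver permutes the basis and preserves $\omega$, so it fixes $B(\nu)$. Hence $B(\nu)=J_{\sigma(\nu)}$ for a permutation $\sigma$ of the partitions of $k$. Since $t_\nu$ occurs in $e_{\nu'}$, the module $M_{B(\nu)}$ has a filtration with semisimple layers of dimensions $\nu'_1\delta,\nu'_2\delta,\dots$. Comparison with the radical filtration gives $\sigma(\nu)'\ge\nu'$ in the dominance order. Thus $\sigma$ is the identity. $\square$

**3.2.** Put $\partial=(1\otimes\omega)\operatorname{res}$. This is an algebra homomorphism $\mathbf H\to\mathbf H\otimes\Lambda$ and a coaction, with
$$\partial\theta_a=\sum_m\theta_{a-m\delta}\otimes e_m.\tag{3.1}$$
In particular it does not depend on $p$. By Proposition 3.1, the coefficient of $\mathbf c_B\otimes t_\nu$ in $\partial[\mathcal F]$ is the graded multiplicity of $\mathcal P_B\boxtimes\mathcal P_{J_\nu}$ in $\operatorname{Res}\mathcal F$. So $\partial$ is positive.

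The map $\omega$ is onto and kills the $\theta_i$. Hence $\omega(z_m)$ is a non-zero multiple of the $m$-th power sum. We may therefore rewrite (2.3) as
$$\mathbf H=\mathbf U^+\otimes\Lambda,\qquad\partial=1\otimes\Delta.\tag{3.2}$$

Each $B$ is uniquely of the form $s+J_\nu$ with $s$ aperiodic. Define $\mathbf c(s,f)$, linear in $f\in\Lambda$, by $\mathbf c(s,t_\nu)=\mathbf c_{s+J_\nu}$.

**Theorem.** *For every field $\Bbbk$ we have $\partial\,\mathbf c(s,f)=\sum\mathbf c(s,f_{(1)})\otimes f_{(2)}$.*

*Proof: Step 1.* Let $\partial_k$ be the component of $\partial$ in $\mathbf H\otimes\Lambda_k$. Put
$$\mathbf H_{\le k}=\mathbf U^+\otimes\Lambda_{\le k}=\bigcap_{j>k}\ker\partial_j.$$
The map $\partial_k$ induces an isomorphism $\mathbf H_{\le k}/\mathbf H_{<k}\to\mathbf U^+\otimes\Lambda_k$. For $x\in\mathbf U^+$ and $|\nu|=k$, it takes both $x\mathbf c_{J_\nu}$ and $\mathbf c_{J_\nu}x$ to $x\otimes t_\nu$.

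So $\mathbf H_{\le k}$ is spanned by the positive elements $\theta_{i_1}\cdots\theta_{i_m}\mathbf c_{J_\nu}$ with $|\nu|\le k$. Since $\partial$ is positive, each basis element occurring in one of them lies in $\mathbf H_{\le k}$. Hence $\mathbf H_{\le k}$ is spanned by basis elements. For $k=0$ these are the $\mathbf c_s$ with $s$ aperiodic, by comparison with the case $p=0$.

The isomorphism $\partial_k$ and its inverse $\mathbf c_s\otimes t_\nu\mapsto\mathbf c_s\mathbf c_{J_\nu}$ are both positive. So they match the bases up to powers of $v$, and these powers are trivial by self-duality. We get a labelling $\mathcal Z_{s,\nu}$ of all the $\mathcal P_B$ such that, with $k=|\nu|$,
$$\mathbf c_s\mathbf c_{J_\nu}\equiv\mathbf c_{J_\nu}\mathbf c_s\equiv[\mathcal Z_{s,\nu}]\pmod{\mathbf H_{<k}},\qquad\partial_k[\mathcal Z_{s,\nu}]=\mathbf c_s\otimes t_\nu.\tag{3.3}$$

*Step 2.* Fix $s$ aperiodic and $\nu$. Put $\mathcal X=\mathcal P_s$, $\mathcal Y=\mathcal P_{J_\nu}$ and $\mathcal Z=\mathcal Z_{s,\nu}$. We claim that $\mathcal Z$ is the only $\mathcal P_B$ whose restriction has a shift of $\mathcal X\boxtimes\mathcal Y$ as a summand. Morphisms in this step are homogeneous of any degree.

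For a parity complex $\mathcal F$, let $M(\mathcal F)$ be the quotient of $\operatorname{Hom}^\bullet(\mathcal X\boxtimes\mathcal Y,\operatorname{Res}\mathcal F)$ by the maps which are not split injections. The functor $M$ is additive, and it measures the multiplicity of $\mathcal X\boxtimes\mathcal Y$. By (3.3), the space $M(\mathcal Z)$ is a line. Moreover, both $\mathcal X*\mathcal Y$ and $\mathcal Y*\mathcal X$ are direct sums of $\mathcal Z$ and an object killed by $M$.

Up to shifts, $\operatorname{Res}$ is left adjoint to induction. By Braden's theorem [Bd], it is isomorphic to the $!$-restriction for the opposite parabolic subgroup. So it is also right adjoint to induction in the opposite order. Suppose that the identity of $\mathcal X\boxtimes\mathcal Y$ factors through $\operatorname{Res}\mathcal P_B$. The two adjunctions give
$$f:\mathcal Y*\mathcal X\to\mathcal P_B,\qquad g:\mathcal P_B\to\mathcal X*\mathcal Y,\qquad\epsilon\circ\operatorname{Res}(gf)\circ\eta=\mathrm{id},$$
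where $\eta$ is the unit of the second adjunction and $\epsilon$ is the counit of the first. Thus $M(gf)\ne0$. The component $h:\mathcal Z\to\mathcal Z$ of $gf$ then acts non-trivially on the line $M(\mathcal Z)$. So $h$ has degree zero and is not nilpotent, hence it is invertible. Since $h$ factors through a shift of $\mathcal P_B$, we get $\mathcal P_B=\mathcal Z$.

*Step 3.* The restriction of $\mathcal Z_{s,\nu}$ has a non-zero stalk at $(M_s,M_{J_\nu})$. So the support of $\mathcal Z_{s,\nu}$ contains an extension of these two modules. Being closed, it contains their direct sum. Thus the label of $\mathcal Z_{s,\nu}$ is at least $s+J_\nu$ in the closure order. Both are bijective labellings of a finite set of orbits, so $[\mathcal Z_{s,\nu}]=\mathbf c(s,t_\nu)$.

Let $\operatorname{pr}:\mathbf H\to\mathbf U^+$ be the projection along the other basis elements. The map $\Psi=(\operatorname{pr}\otimes1)\partial$ satisfies $(\Psi\otimes1)\partial=(1\otimes\Delta)\Psi$. By Step 2 it is the isomorphism $\mathbf c(s,f)\mapsto\mathbf c_s\otimes f$. The theorem follows. $\square$

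## 4. The compatibility of $\Phi_D$ with the $p$-canonical bases.

**4.1.** Let $\mathcal U$ be the graded, idempotent complete Kac–Moody 2-category of $\dot{\mathbf U}$ over $\Bbbk$ ([KL], [R], [Bn]). We choose its parameters so that its quiver Hecke algebras are the algebras $\operatorname{End}^\bullet(\bigoplus\Theta_{i_1}*\dots*\Theta_{i_m})$. This is possible over any field by [Mk, §2], which extends [VV]. Thus $Q_{ij}(x,y)=\pm(x-y)^{-a_{ij}}$, where $(a_{ij})$ is the Cartan matrix.

The morphism categories of $\mathcal U$ are Krull–Schmidt, and its Grothendieck ring is the integral form of $\dot{\mathbf U}$ ([KL], [W3]). The classes of the self-dual indecomposable 1-morphisms form the $p$-canonical basis $\dot{\mathbf B}^p$, called the orthodox basis in [W1]. It is stable under $x\mapsto x\{k\}$.

**Proposition.** *The map $\Phi_D$ lifts to a 2-functor $\mathcal U\to\mathcal S_D$. For all 1-morphisms $X,Y:\mu\to\lambda$, the map*
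$$\operatorname{Hom}^\bullet(X,Y)\otimes H_\lambda\to\operatorname{Hom}^\bullet(\Phi_DX,\Phi_DY)\tag{4.1}$$
*is onto.*

*Proof:* Send $1_\lambda E_i$ to $\zeta_\lambda\Theta_i$, and $F_i1_\lambda$ to the transposed complex. Proposition 2.3(a) gives the action of the quiver Hecke algebras, with generators $x,\tau$. By Proposition 2.3(b), the map (4.1) is onto for products of the $E_i$. Both projections of the correspondence defining $E_i$ are projective bundles. So $F_i$ is right adjoint to $E_i$, with a unit of the required degree $1+\mu_i-\mu_{i+1}$ at the weight $\mu$.

By Rouquier's presentation [Bn], it remains to check that the following maps are invertible:

- for $i\ne j$, the mate $\sigma:E_jF_i\to F_iE_j$ of $\tau$;
- for $i=j$, the $\mathfrak{sl}_2$ commutator map, built from $\sigma$, the powers of $x$, and the unit or the counit.

Let $i\ne j$. In both products the middle flag is determined by the outer ones: it is $L\cap L'$ in one case and $L+L'$ in the other. So both products are the shifted constant sheaf on the same variety. This variety is empty, or a product of two projective spaces, or a variety of flags formed by a line and a hyperplane. In the non-empty cases, the lowest non-zero degree of $\operatorname{Hom}^\bullet(E_jF_i,F_iE_j)$ is therefore a line spanned by an isomorphism. By adjunction this Hom space is a shift of $\operatorname{Hom}^\bullet(E_iE_j,E_jE_i)$. By (4.1) the latter is generated by $\tau$ over $\Bbbk[x_1,x_2]\otimes H_\lambda$. Hence $\tau$ spans its lowest degree, and $\sigma$ is invertible.

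Let $i=j$. Only the lattices $L_k$ with $k\equiv i$ move. So all the complexes and convolutions involved are pulled back from the Grassmannians of $L_{i+1}/L_{i-1}$. There the commutator map is invertible, by the $\mathfrak{sl}_2$ case of the flag 2-representation ([KL, §6]; see [W2, §2.2] for parity sheaves over any field). Our 2-morphisms agree with the pulled back ones up to non-zero scalars. Indeed, $x$ is the Chern class of $L_i/L'_i$ up to sign, the space $\operatorname{End}^{-2}(E_i^2)$ is at most a line, and an adjunction is unique up to a scalar. So the 2-functor exists.

To prove that (4.1) is onto, we may assume that $X,Y$ are monomials. Let $X^\vee$ be the adjoint monomial. In both 2-categories we have, up to a shift,
$$\operatorname{Hom}^\bullet(X,Y)\simeq\operatorname{Hom}^\bullet(1_\lambda,YX^\vee).$$
These isomorphisms commute with $\Phi_D$, and the one in $\mathcal S_D$ is $H_\lambda$-linear. By the commutation relations, $YX^\vee$ is a summand of a sum of shifts of monomials $E_{\mathbf i}F_{\mathbf j}$. The same adjunction identifies $\operatorname{Hom}^\bullet(1_\lambda,E_{\mathbf i}F_{\mathbf j})$ with a Hom space between two products of the $E_i$. If their dimension vectors differ, their images have disjoint supports. Otherwise we are in the case already treated. $\square$

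**4.2.** We can now extend [SV, Theorem 4.1] to all coefficients.

**Theorem.** *Let $\Bbbk$ be any field. For each $\mathbf b\in\dot{\mathbf B}^p$ we have $\Phi_D(\mathbf b)\in\{0\}\cup\dot{\mathbf B}^p_D$. The elements which are not killed are mapped bijectively onto the $\mathbf b_A$ with $A$ aperiodic. In particular, $\ker\Phi_D$ is spanned by a subset of $\dot{\mathbf B}^p$.*

*Proof:* The graded Hom spaces of $\mathcal S_D$ are bounded below. So the morphisms of degree zero in $H_\lambda^{>0}\operatorname{Hom}^\bullet$ form an ideal which is nilpotent on each object. By Proposition 4.1, the functor $\Phi_D$ is full modulo this ideal. By (1.1), each $\Phi_D(\mathbf b)$ is zero or of the form $v^m\mathbf b_A$, and distinct elements $\mathbf b$ give distinct labels $A$. Since $\Phi_D$ commutes with the bar involutions, $m=0$. The labels obtained are the aperiodic ones, by (2.1). $\square$

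**4.3.** Each $A\in\mathfrak S_D$ is uniquely of the form $u+J_\nu$, where $u$ is reduced and $\nu$ is a dominant weight of some $GL_r$, $r\ge0$. The multiplicity of $m$ in $\nu$ is the smallest entry of the $m$-th diagonal of $A$. The matrix $A$ is aperiodic if and only if $\nu=0$. Define $\mathbf b_r(u,f)$, linear in $f\in\mathbf R_r$, by
$$\mathbf b_r(u,t_\nu)=\mathbf b_{u+J_\nu},$$
and put $\mathbf b_r=0$ for $r<0$. Let $c$ be a variable.

**Theorem.** *There is a unique algebra homomorphism $T_c:\mathbf S_{D+n}\to\mathbf S_D[c^{\pm1}]$ such that*
$$T_c\,\zeta_\lambda(\theta_a)=\zeta_{\lambda-\mathbf 1}(\theta_a+c\,\theta_{a-\delta})$$
*for all $\lambda,a$. For every field $\Bbbk$, it kills $\mathbf b_0(u,1)$, and for $r\ge1$ we have*
$$T_c\,\mathbf b_r\big(u,f(x_1,\dots,x_r)\big)=\mathbf b_{r-1}\big(u,f(x_1,\dots,x_{r-1},c)\big).\tag{4.2}$$
*In other words, the coefficient of $c^m\mathbf b_{u+J_\kappa}$ in $T_c\mathbf b_{u+J_\nu}$ is the multiplicity of $T(\kappa)\boxtimes\det^m$ in the restriction of the tilting module $T(\nu)$ to $GL_{r-1}\times GL_1$. No other basis element occurs.*

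*Proof:* Define a linear map $T_c$ by these formulas. Let $\tau_c:\mathbf H\to\mathbf H[c]$ be $\partial$ followed by the evaluation of $\Lambda$ at $(c,0,0,\dots)$. It is an algebra homomorphism, and $\tau_c\theta_a=\theta_a+c\theta_{a-\delta}$ by (3.1).

Given $\lambda$ and a strictly upper triangular aperiodic matrix $s$, write
$$s+\operatorname{diag}(\lambda-\operatorname{ro}s)=u+rJ_0$$
with $u$ reduced and $r\in\mathbb Z$. By Proposition 2.3(c), the element $\zeta_\lambda\mathbf c(s,t_\nu)$ equals $\mathbf b_r(u,t_\nu)$ if $\ell(\nu)\le r$, and is zero otherwise. Hence
$$\zeta_\lambda\mathbf c(s,f)=\mathbf b_r\big(u,f(x_1,\dots,x_r)\big)\qquad\forall f\in\Lambda.$$
Replacing $\lambda$ by $\lambda-\mathbf 1$ keeps $u$ and lowers $r$ by one. So Theorem 3.2 gives
$$T_c\,\zeta_\lambda=\zeta_{\lambda-\mathbf 1}\,\tau_c.\tag{4.3}$$
Therefore $T_c$ is multiplicative on the subalgebra spanned by the images of the $\zeta_\lambda$, that is, by the $\mathbf b_A$ with $A$ upper triangular.

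Let $\pi$ be the class of the correspondence $L'=zL$. It is central and invertible, and it belongs to this subalgebra. Multiplication by $\pi$ shifts the columns of $u$ by $n$ and multiplies $f$ by $(x_1\cdots x_r)^n$. Thus $T_c(\pi y)=c^n\pi T_c(y)$ for all $y$. Any element becomes upper triangular after multiplication by a power of $\pi$. So $T_c$ is multiplicative on $\mathbf S_{D+n}$. It is unique because $\pi^{-1}$ and the $\zeta_\lambda(\theta_a)$ generate this algebra. $\square$

**Remark.** Lusztig's transfer map is a specialization of $T_c$ (compare [DDF, §5.5]). Let $\Omega_{nD}$ and $\epsilon$ be as in [SV, 4.2]. Counting the subspaces of a direct sum with given intersection with the first summand and given projection to the second one, we get
$$(\epsilon\otimes1)\Omega_{nD}\,\zeta_\lambda(\theta_a)=v^{|a|}\zeta_{\lambda-\mathbf 1}(\theta_a)+\epsilon(\mathbf b_{J_1})\,v^{|a|-n-D}\zeta_{\lambda-\mathbf 1}(\theta_{a-\delta}).$$
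The transfer map is obtained by rescaling each $\theta_b$ by $v^{-|b|}$. So it is $T_c$ with $c=\epsilon(\mathbf b_{J_1})v^{-D}$.

**4.4.** Part (a) below is [L1, Conjecture 9.2] for parity sheaves, and part (b) gives the exact range of such a statement.

**Corollary.** *(a) Let $A$ be aperiodic. Then $T_c\mathbf b_A=\mathbf b_{A-J_0}$ if all $a_{ii}\ge1$, and $T_c\mathbf b_A=0$ otherwise.*

*(b) For $r\ge1$, the element $T_c\mathbf b_{u+J_\nu}$ is a multiple of a basis element if and only if $\nu_1=\dots=\nu_r$.*

*(c) The basis $\dot{\mathbf B}^p$ consists of elements $\mathbf b_{u,r}$, with $u$ reduced and $r\in\mathbb Z$, characterized by $\Phi(\mathbf b_{u,r}\{k\})=\mathbf b_{r+k}(u,1)$ for all $k$.*

*Proof:* Part (a) is the case $f=1$. For (b), if $\nu$ is constant then $t_\nu$ is a monomial. Otherwise $x_r$ occurs in $t_\nu$ with the two exponents $\nu_1\ne\nu_r$, and these give characters of $GL_{r-1}$ of different degrees.

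By (a), the identity $T_c\Phi(x\{1\})=\Phi(x)$ holds on the generators of $\dot{\mathbf U}$, hence everywhere. If $\mathbf b\in\dot{\mathbf B}^p$ and $k$ is large, then $\Phi(\mathbf b\{k\})$ is an aperiodic basis element, by (2.2) and Theorem 4.2. Applying $T_c$ repeatedly gives the formula in (c) for some pair $(u,r)$. Each pair occurs exactly once, by Theorem 4.2. $\square$

**Remark.** By [SV], Lusztig's canonical basis satisfies the characterization in (c) for $p=0$. So it equals $\dot{\mathbf B}^0$, and the case $p=0$ of Theorem 4.2 is the theorem of [SV]. For all $p>0$ and $n\ge2$ the basis $\dot{\mathbf B}^p$ is different. Indeed, for $\lambda=(D,0,\dots,0)$ all the labels in $1_\lambda\mathbf S_D1_\lambda$ are aperiodic, and the $\mathbf b_A$ there are the tilting characters of $GL_D$ [JMW2].

## 5. The quantum loop algebra of $\mathfrak{gl}_n$.

**5.1.** Put $\mathbf R=\Lambda\otimes\Lambda$, filtered by the total degree, with antipode $S$. For $r\ge0$, let $f|_r\in\mathbf R_r$ be obtained by evaluating the first factor at $x_1,\dots,x_r$ and the second at their inverses. Thus $f\mapsto f|_0$ is the counit. Write $f(c)$ for $f|_1$, and $\mathbf b_r(u,f)$ for $\mathbf b_r(u,f|_r)$. Theorem 4.3 reads
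$$T_c\,\mathbf b_{r+1}(u,f)=\sum\mathbf b_r(u,f_{(1)})\,f_{(2)}(c)\qquad\forall r\in\mathbb Z.\tag{5.1}$$

By [DDF] (see [DF, §§2–3]), the modified quantum loop algebra of $\mathfrak{gl}_n$ is $\dot{\mathbf D}=\dot{\mathbf U}\otimes\mathbf R$, and $\Phi$ extends to it. The first copy of $\Lambda$ is mapped to $\mathbf S_D$ by $\sum_\lambda\zeta_\lambda$, through (3.2). The second is mapped by the transpose of this map. Put $\partial=1\otimes\Delta$ on $\dot{\mathbf D}$. We have
$$T_c\Phi(g)=\sum\Phi(g_{(1)})\,g_{(2)}(c)\qquad\forall g\in\mathbf R.\tag{5.2}$$
For the first copy of $\Lambda$ this is (4.3). It follows for the second because transposition exchanges $T_c$ and $T_{c^{-1}}$, by (4.2) for $p=0$.

**Proposition.** *There are linear maps $\beta_{u,r}:\mathbf R\to\dot{\mathbf D}$, for $u$ reduced and $r\in\mathbb Z$, such that $\beta_{u,r}(1)=\mathbf b_{u,r}$ and*
$$\Phi\big(\beta_{u,r}(f)\{k\}\big)=\mathbf b_{r+k}(u,f),\qquad\partial\beta_{u,r}(f)=\sum\beta_{u,r}(f_{(1)})\otimes f_{(2)}.$$
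*Their direct sum is an isomorphism onto $\dot{\mathbf D}$.*

*Proof:* Fix $u$ and $f$, and put $y_r=\sum\mathbf b_r(u,f_{(1)})\Phi(Sf_{(2)})$. By (5.1) and (5.2) we have $T_cy_{r+1}=y_r$, which does not depend on $c$. A symmetric Laurent polynomial which does not depend on one of its variables is constant. So (4.2) shows that $y_{r+1}$ is a combination of aperiodic basis elements. It also shows that the coefficient attached to a reduced matrix $w$ does not depend on $r$.

Only finitely many $w$ occur. To see this, put
$$\|A\|=\sum_{i=1}^n\sum_j|i-j|\,a_{ij}=\sum_{i=1}^n\dim\,(L_i+L'_i)/(L_i\cap L'_i).$$
This function satisfies the triangle inequality and does not increase on orbit closures. So it defines an algebra filtration spanned by basis elements. If $f$ has degree at most $d$, then $y_r$ lies in the step $\|u\|+nd$, whatever $r$ is. Moreover, the row sums of $w$ are those of $u$ modulo $\mathbf 1$. This leaves finitely many $w$.

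By Corollary 4.4(c), there is a unique $\gamma_{u,r}(f)\in\dot{\mathbf U}$ with $\Phi(\gamma_{u,r}(f)\{k\})=y_{r+k}$ for all $k$. Put
$$\beta_{u,r}(f)=\sum\gamma_{u,r}(f_{(1)})\otimes f_{(2)}.$$
The two formulas follow from the axioms of a Hopf algebra. Finally, $\beta_{u,r}(f)$ equals $\mathbf b_{u,r}\otimes f$ plus terms of lower degree in $\mathbf R$. This gives the isomorphism. $\square$

**5.2.** From now on $p>0$. We need tilting characters of $GL_r$ for every integer $r$.

**Lemma.** *There are $\mathbb Z$-bases $\mathcal T_r$ of $\mathbf R$, for $r\in\mathbb Z$, which contain $1$ and have the following properties.*

*(a) For $r\ge0$, the map $f\mapsto f|_r$ takes the elements of $\mathcal T_r$ which it does not kill bijectively onto the $t_\nu$.*

*(b) A product of two elements of $\mathcal T_r$ is a sum of elements of $\mathcal T_r$.*

*(c) If $a\ge0$ and $f\in\mathcal T_{r+a}$, then $\sum f_{(1)}|_a\otimes f_{(2)}$ is a sum of elements $t_\nu\otimes g$ with $g\in\mathcal T_r$.*

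*Proof:* Call *monomial* a tensor product of exterior powers of the vector representation of $GL_N$ and of its dual. Monomials are tilting modules. For $N\ge d$, the highest weights of the monomials of total degree at most $d$ run once through the dominant $\nu$ with $\sum|\nu_i|\le d$. So the corresponding $t_\nu$ lift to a basis $\mathcal B_{N,d}$ of $\mathbf R_{\le d}$.

Write $N=N'+q$, where $q>0$ is divisible by a power of $p$ larger than $d$. For a $GL_N$-module $X$, let $F(X)$ be the image of the $GL_q$-invariants in the $GL_q$-coinvariants. It is a $GL_{N'}$-module. For $0<a\le d$, the module $\bigwedge^a\Bbbk^q$ is absolutely simple, of dimension divisible by $p$. So no tensor product involving it or its dual has a trivial summand [BC]. Hence $F$ takes a monomial of degree at most $d$ to the same monomial for $GL_{N'}$, and it takes a morphism to the corresponding matrix block.

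The functor $F$ is full on these monomials. Indeed, moving the dual factors to the other side of the Hom reduces this to polynomial tilting modules, for which it is [Do, 1.5]. By (1.1), the map $f\mapsto f|_{N'}$ takes the elements of $\mathcal B_{N,d}$ which it does not kill bijectively onto the $t_\nu\in\mathbf R_{N'}$ with $\sum|\nu_i|\le d$. In particular, $\mathcal B_{N,d}=\mathcal B_{N',d}$ if $N'\ge d$.

So $\mathcal B_{r+p^m,d}$ does not depend on $m$ for $m$ large. Let $\mathcal T_r$ be the union over $d$ of these sets. We have just proved (a). Parts (b) and (c) follow from the stability of tilting modules under tensor products and under restriction from $GL_{a+N}$ to $GL_a\times GL_N$, with $N=r+p^m$. $\square$

**5.3.** Put $\mathbb B^p=\{\beta_{u,r}(f)\mid u\text{ reduced},\ r\in\mathbb Z,\ f\in\mathcal T_r\}$.

**Theorem.** *For every prime $p$, the set $\mathbb B^p$ is a basis of $\dot{\mathbf D}$ containing $\dot{\mathbf B}^p$. For every $D$, the elements of $\mathbb B^p$ not killed by $\Phi_D$ are mapped bijectively onto the whole of $\dot{\mathbf B}^p_D$. The structure constants of the multiplication in $\mathbb B^p$ belong to $\mathbb N[v,v^{-1}]$.*

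*Proof:* The first two claims follow from Proposition 5.1 and Lemma 5.2(a). Fix $f\in\mathcal T_r$ and $g\in\mathcal T_{r'}$, and write
$$\beta_{u,r}(f)\,\beta_{u',r'}(g)=\sum_{w,m}\beta_{w,m}(h_{w,m}).$$
Fix $(w,m)$, and let $\chi(x)$ be the coefficient of $\mathbf b_w$ in $\Phi(x\{-m\})$. By Proposition 5.1, the form $\chi$ takes $\beta_{w,m}(h)$ to $h|_0$, and it kills the images of the other maps $\beta$. So $(\chi\otimes1)\partial$ extracts the component $h_{w,m}$. Since $\partial$ is multiplicative, we get
$$h_{w,m}=\sum\Big(\text{coefficient of }\mathbf b_w\text{ in }\mathbf b_{r-m}(u,f_{(1)})\,\mathbf b_{r'-m}(u',g_{(1)})\Big)\,f_{(2)}\,g_{(2)}.$$
This is zero unless $r\ge m$ and $r'\ge m$. In that case Lemma 5.2(c) allows us to take tilting characters for $f_{(1)}|_{r-m}$ and $g_{(1)}|_{r'-m}$, and elements of $\mathcal T_m$ for $f_{(2)}$ and $g_{(2)}$. Each coefficient is then a graded multiplicity in a convolution of two parity sheaves. By Lemma 5.2(b), $h_{w,m}$ is a positive combination of elements of $\mathcal T_m$. $\square$

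**Remark.** The hypothesis $p>0$ enters only through Lemma 5.2, whose analogue in characteristic zero comes from Deligne's category [CW].

## References.

[BLM] A. Beilinson, G. Lusztig, R. MacPherson, Duke Math. J. 61 (1990).

[BC] D. Benson, J. Carlson, *Nilpotent elements in the Green ring*, J. Algebra 104 (1986).

[Bd] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003).

[Bn] J. Brundan, *On the definition of Kac–Moody 2-category*, Math. Ann. 364 (2016).

[BEEO] J. Brundan, I. Entova-Aizenbud, P. Etingof, V. Ostrik, arXiv:2002.01900.

[CW] J. Comes, B. Wilson, Represent. Theory 16 (2012).

[DDF] B. Deng, J. Du, Q. Fu, *A double Hall algebra approach to affine quantum Schur–Weyl theory*, arXiv:1010.4619.

[Do] S. Donkin, *On tilting modules for algebraic groups*, Math. Z. 212 (1993).

[DF] J. Du, Q. Fu, *The integral quantum loop algebra of $\mathfrak{gl}_n$*, arXiv:1404.5679.

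[EL] B. Elias, I. Losev, arXiv:1701.00560.

[FS] Q. Fu, T. Shoji, arXiv:1407.4228.

[GV] V. Ginzburg, E. Vasserot, Internat. Math. Res. Notices (1993).

[H] A. Hubery, *Symmetric functions and the centre of the Ringel–Hall algebra of a cyclic quiver*, Math. Z. 251 (2005).

[JMW] D. Juteau, C. Mautner, G. Williamson, *Parity sheaves*, J. Amer. Math. Soc. 27 (2014).

[JMW2] The same authors, *Parity sheaves and tilting modules*, Ann. Sci. Éc. Norm. Supér. 49 (2016).

[KKKO] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Simplicity of heads and socles of tensor products*, Compos. Math. 151 (2015).

[KL] M. Khovanov, A. Lauda, *A categorification of quantum $\mathfrak{sl}(n)$*, Quantum Topol. 1 (2010).

[LT] B. Leclerc, J.-Y. Thibon, Adv. Stud. Pure Math. 28 (2000).

[LW] Y. Li, W. Wang, *Positivity vs negativity of canonical bases*, arXiv:1501.00688.

[L1] G. Lusztig, *Aperiodicity in quantum affine $\mathfrak{gl}_n$*, Asian J. Math. 3 (1999).

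[L2] G. Lusztig, *Transfer maps for quantum affine $\mathfrak{sl}_n$*, in Representations and quantizations (Shanghai, 1998).

[L3] G. Lusztig, *Affine quivers and canonical bases*, Publ. Math. IHÉS 76 (1992).

[L4] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, 1993.

[Ma] R. Ma, arXiv:2612.13397.

[MT] M. Mackaay, A.-L. Thiel, arXiv:1302.3102 and arXiv:1312.5958.

[Mk] R. Maksimau, *Canonical basis, KLR-algebras and parity sheaves*, arXiv:1301.6261.

[MM] R. Maksimau, A. Minets, arXiv:2504.17430.

[McG] K. McGerty, Algebra Number Theory 6 (2012).

[R] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[Sa] J. Sauter, *Cell decompositions of quiver flag varieties for nilpotent representations of the oriented cycle*.

[S] O. Schiffmann, *The Hall algebra of a cyclic quiver and canonical bases of Fock spaces*, Internat. Math. Res. Notices (2000).

[SV] O. Schiffmann, E. Vasserot, *Geometric construction of the global base of the quantum modified algebra of $\widehat{\mathfrak{gl}}_n$*, Transform. Groups 5 (2000).

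[VV] M. Varagnolo, E. Vasserot, *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011).

[W1] B. Webster, *Canonical bases and higher representation theory*, Compos. Math. 151 (2015).

[W2] B. Webster, *Comparison of canonical bases for Schur and universal enveloping algebras*, arXiv:1503.08734.

[W3] B. Webster, *Unfurling Khovanov–Lauda–Rouquier algebras*, arXiv:1603.06311.
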